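# Short proofs of the existence of shock profiles for a fluid–particle model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goudon, Lafitte and Mascia proved that their viscous Euler fluid–particle system has shock profiles in two regimes: at zero temperature below an explicit threshold, and at any temperature for weak shocks. We give short, self-contained proofs of both results. At zero temperature, everything follows from the concavity of one function, the mass fraction of the fluid. At positive temperature, an explicit Lyapunov function replaces centre manifold theory and gives profiles for shocks of every amplitude.

## 1. Setting and results

The model of [3] is

$$
\begin{aligned}
r_t+(ru)_x&=0,\\
\rho_t+(\rho u)_x&=\varepsilon\Big(\frac{n}{r^2}\big(\theta n\rho_x-\rho\,p(n)_x\big)\Big)_x,\\
(ru)_t+\big(ru^2+p(n)+\theta\rho\big)_x&=\varepsilon(\theta\rho u_x)_x .
\end{aligned}\tag{1}
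$$

This is system (vE) of [3] with its diffusion matrix multiplied out. Here $n>0$ and $\rho>0$ are the densities of the fluid and the particles, $r=n+\rho$, $u$ is the velocity, and $\theta\ge0$ is a constant temperature. The pressure $p$ is continuous on $[0,\infty)$ with $p(0)=0$, and is $C^2$ on $(0,\infty)$ with $p'>0$ and $p''\ge0$. These hypotheses are slightly weaker than those of [3].

A *shock* is a pair of distinct states that satisfy the Rankine–Hugoniot conditions with some speed $c$ and with mass flux $m=r(u-c)\ne0$. By Galilean invariance we take $c=0$. The conditions then say that

$$
m=ru,\qquad \tau=\frac nr\in(0,1),\qquad K=\frac{m^2}{r}+p(n)+\theta\rho
$$

have the same values at both states.

Let $X=n/r$ be the mass fraction of the fluid, and let a dot denote $d/dy$, where $y=x/\varepsilon$. Integrating the stationary form of (1) gives $u=m/r$ and

$$
\frac{n}{r^2}\big(\rho\,p'(n)\,\dot n-\theta n\dot\rho\big)=m(X-\tau),\tag{2}
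$$

$$
\theta\rho\,\dot u=G:=\frac{m^2}{r}+p(n)+\theta\rho-K.\tag{3}
$$

A *profile* is a $C^1$ solution of (2)–(3) on $\mathbb R$, with $n,\rho>0$, that tends to one state at $-\infty$ and to the other at $+\infty$. It is *compressive* if the denser state lies downstream, at $y=(\operatorname{sign}m)\infty$. This is the orientation selected by the entropy conditions of Lax and Liu.

To state the main theorem of [3], fix a state $(n_*,\rho_*,u_*)$ with $u_*\neq0$. It determines $m$, $\tau$ and $K$. Put

$$
p_*=p(n_*),\qquad \kappa=\frac{r_*u_*^2}{p_*},\qquad \kappa_*=\frac{n_*p'(n_*)}{p_*},\qquad P(s)=\frac{p(n_*s)}{p_*}.
$$

The threshold of [3] is

$$
\tau_\#(\kappa)=\frac{\kappa}{N^2P'(N)},\qquad\text{where } N>0 \text{ solves } P(N)+NP'(N)=1+\kappa .
$$

**Theorem 1** ([3, Theorem 5.3], with its converse). *Let $\theta=0$ and $\kappa\ne\kappa_*$. Exactly one other state forms a stationary shock with the given one. Its fluid density $n_\times$ exceeds $n_*$ if and only if $\kappa>\kappa_*$. This shock has a profile if and only if $\tau<\tau_\#(\kappa)$. The profile is unique up to translation, and $\dot n$ and $\dot r$ have the sign of $u_*$ everywhere.*

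**Theorem 2.** *Let $\theta>0$. Every shock, of any amplitude, has a profile, and every profile is compressive.*

**Corollary 3** ([3, Theorem 4.6], with an explicit radius). *Let $\theta\ge0$ and write $W=(r,\rho,ru)$. Every shock $W_*,W_\times$ with $|W_\times-W_*|<\rho_*/3$ has a compressive profile.*

### Previous proofs and what is new

The only earlier proofs I know of Theorem 1 and of the weak-shock theorem are those in [3].

For Theorem 1, the authors reduce to a scalar equation and rescale it. They locate the equilibria with one auxiliary function and study the threshold in a separate lemma. They then change the independent variable, and justify that change by a tangent-line construction for a second auxiliary function. We keep their reduction to a scalar equation and replace the remaining steps by one observation: **$X$ is a concave function of $n$, with maximum $\tau/\tau_\#$.** The end states are the solutions of $X=\tau$, and the threshold condition is just $X<1$.

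The weak-shock theorem is obtained in [3] by checking rank, eigenvector and injectivity hypotheses in a general theorem of Pego [7], which rests on a centre manifold reduction. Our proof uses only basic facts about ordinary differential equations and never linearizes.

Theorem 2 is, to my knowledge, new. For large shocks, [3] gives numerical evidence at small $\theta>0$. The same argument also handles the Burgers toy model of [3]; see Section 4, which is not needed for the results above.

The tools are classical. Phase-plane analysis of shock layers goes back to Gilbarg [1], and the gradient structure of profile equations to Godunov [2]. Lemma 4 is a standard fact about gradient-like flows (compare [5]), which we prove in full. Guillard and Perrier [4] found a varying mass fraction and a critical shock speed in a related two-phase model.

## 2. Zero temperature

**Proof of Theorem 1.** For $\theta=0$, equation (3) says $1/r=(K-p(n))/m^2$. Since $n\rho/r^2=X(1-X)$, the system (2)–(3) becomes

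$$
X=X(n):=\frac{n\,(K-p(n))}{m^2},\qquad X(1-X)\,p'(n)\,\dot n=m\,(X-\tau).\tag{4}
$$

For $n>0$, the requirement $\rho>0$ means $0<X(n)<1$. The Rankine–Hugoniot conditions mean $X(n)=\tau$.

The function $X(n)$ is strictly concave, because $(np)''=2p'+np''>0$. It vanishes at $0$ and tends to $-\infty$ as $n\to\infty$. Since $K=(1+\kappa)p_*$, we have

$$
X(n_*)=\tau,\qquad m^2X'(n_*)=(\kappa-\kappa_*)\,p_*\neq0 .
$$

Hence $X=\tau$ at exactly one other point $n_\times$, and $n_\times>n_*$ exactly when $\kappa>\kappa_*$. On the open interval $I$ between $n_*$ and $n_\times$ we have $X>\tau$, and $I$ contains the maximum point $n_\#$ of $X$.

The equation $X'(n_\#)=0$ reads $p(n_\#)+n_\#p'(n_\#)=K$, so $n_\#=n_*N$. Using $m^2=\kappa p_*r_*$, we get

$$
\max X=\frac{n_\#^2\,p'(n_\#)}{m^2}=\frac{n_*p_*N^2P'(N)}{\kappa p_*r_*}=\frac{\tau}{\tau_\#(\kappa)}.
$$

If $\tau\ge\tau_\#$, a profile would pass through a point where $X=1$. There (4) reads $0=m(1-\tau)$, which is false.

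If $\tau<\tau_\#$, then (4) has the form $\dot n=f(n)$, where $f$ is $C^1$ near $\bar I$, vanishes at the ends of $I$, and has the sign of $m=r_*u_*$ inside. The solution with $n(0)=n_\#$ is therefore global and strictly monotone, and it tends to the two ends of $I$. Every profile passes through $n_\#$, so it is a translate of this one. Finally, $r=m^2/(K-p(n))$ shows that $\dot r$ has the sign of $\dot n$. ∎

**Proof of Corollary 3 for $\theta=0$.** Label the two states $A,B$ so that $n_A<n_B$. The strictly concave function $X$ equals $\tau$ at both, so $X'(n_*)\ne0$ and $\kappa\neq\kappa_*$. The hypothesis gives

$$
n_B-n_A\le|r_B-r_A|+|\rho_B-\rho_A|<\tfrac23\rho_*<\rho_A ,
$$

so $n_B<r_A$. Since $r$ increases with $n$, we have $X\le n_B/r_A<1$ on $[n_A,n_B]$. Thus $\tau<\tau_\#$, and Theorem 1 applies. ∎

For $\theta>0$, Corollary 3 is contained in Theorem 2.

## 3. Positive temperature

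**Lemma 4.** *Let a $C^1$ vector field on an open subset of $\mathbb R^2$ have a compact, forward invariant set $C$. Suppose that $C$ contains exactly two rest points $A,B$ and a path joining them. Let $\Phi$ be a $C^1$ function with $\Phi(A)<\Phi(B)$ and $\dot\Phi<0$ on $C\setminus\{A,B\}$. Then some orbit in $C$ tends to $B$ at $-\infty$ and to $A$ at $+\infty$.*

*Proof.* Let $\varphi_y$ be the flow, and let $L$ be a line strictly separating $A$ from $B$. The compact sets $\varphi_k(C)\cap L$, $k=0,1,2,\dots$, are nested. They are nonempty, because $\varphi_k(C)$ contains a path from $A$ to $B$. Take a point $z$ common to all of them. Its orbit exists and stays in $C$ for all $y\in\mathbb R$.

Along this orbit $\Phi$ is monotone and bounded, so it is constant on each of the two limit sets. These sets are nonempty and invariant, so they consist of rest points. Since $z$ is not a rest point, $\Phi$ is larger on the backward limit set than on the forward one. They are therefore $\{B\}$ and $\{A\}$. ∎

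**Proof of Theorem 2.** The reflection $(y,u)\mapsto(-y,-u)$ reverses the sign of $m$, so we may assume $m<0$. We work in the quadrant $Q=\{n>0,\ \rho>0\}$ and call the end states $A,B$, with $r_A<r_B$. Equations (2)–(3) are equivalent to

$$
\dot r=-\frac{r^2G}{m\theta\rho},\qquad
\Big(\theta+\frac{\rho\,p'(n)}{n}\Big)\dot n=\theta\dot r+\frac{m(X-\tau)}{X^2}.\tag{5}
$$

This is a $C^1$ vector field on $Q$. Its rest points are the zeros of $G$ on the ray $X=\tau$. On that ray,

$$
G=\frac{m^2}{r}+p(\tau r)+\theta(1-\tau)r-K
$$

is strictly convex in $r$. So $A$ and $B$ are the only rest points, and $G<0$ on the open segment between them.

*Step 1: a Lyapunov function.* Let $h$ be a primitive of $p'(n)/n$, and put $v=1/r$ and $\mu=h(n)-\theta\log\rho$. Equations (2) and (3) read

$$
\rho X^2\dot\mu=m(X-\tau),\qquad m\theta\rho\,\dot v=G.
$$

Define

$$
\Phi=\tfrac12m^2v^2+\big(p(n)+\theta\rho-K\big)v-\tau h(n)-(1-\tau)\,\theta\log\rho .
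$$

Since $v\,d(p+\theta\rho)=X\,dh+(1-X)\,\theta\,d\log\rho$, we have

$$
d\Phi=G\,dv+(X-\tau)\,d\mu.\tag{6}
$$

This identity has three consequences.

- **(a)** Along orbits, $\dot\Phi=\dfrac{G^2}{m\theta\rho}+\dfrac{m(X-\tau)^2}{\rho X^2}$. This is negative except at $A$ and $B$.
- **(b)** $\Phi$ increases strictly along the segment from $A$ to $B$, because there $X=\tau$, $G<0$ and $v$ decreases.
- **(c)** On the line $r=r_B$ in $Q$, $\Phi$ has a strict global minimum at $B$. Indeed, there $dv=0$, and $\mu$ increases strictly with $X$.

*Step 2: a trapping set.* Let

$$
S=\{(n,\rho)\in Q:\ r\le r_B,\ \Phi\le\Phi(B)\}.
$$

By (b), $S$ contains the segment $[A,B]$. By (c), it meets the line $r=r_B$ only at the rest point $B$. So, by (a), a forward orbit starting in $S$ stays in $S$ as long as it exists.

It remains to keep orbits away from the axes. On $S$ we have $h(n)\le h(r_B)$. Also $p+\theta\rho\ge0$ and $\frac12m^2v^2-Kv\ge-K^2/(2m^2)$. Hence

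$$
\Phi(B)\ge\Phi\ge-\frac{K^2}{2m^2}-\tau h(r_B)-(1-\tau)\,\theta\log\rho\qquad\text{on }S.
$$

Thus $\rho\ge\rho_0$ on $S$ for some $\rho_0>0$. It follows that on $S$ the quantities $G$ and $\dot r$ are bounded and $X\le n/\rho_0$. Because $m<0$, the last term of (5) tends to $+\infty$ as $n\to0$, uniformly on $S$. We can therefore choose $\delta\in(0,n_A)$ such that $\dot n>0$ on $S\cap\{n\le\delta\}$.

The set $C=S\cap\{n\ge\delta\}$ is then a compact, forward invariant subset of $Q$ containing $[A,B]$. Lemma 4 gives an orbit from $B$ to $A$, which is a compressive profile since $m<0$. By (a) and (b), no orbit runs from $A$ to $B$. ∎

**Remark.** Contact discontinuities ($m=0$) are excluded here, as they are in [3, §4.6]. For them the profile equations say that $\rho p'\dot n=\theta n\dot\rho$ and that $p+\theta\rho$ is constant. If $\theta>0$, every solution is constant. If $\theta=0$, then $n$ is constant and any smooth positive interpolation of $\rho$ is a solution.

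## 4. The Burgers toy model

The paper [3] also considers the following system, with $r=1+\rho$ and $\theta>0$:

$$
\rho_t+(\rho u)_x=\varepsilon\Big(\frac{\theta\rho_x-\rho uu_x}{r^2}\Big)_x,\qquad
(ru)_t+(ru^2+\theta\rho)_x=\varepsilon(\theta\rho u_x)_x .
$$

Its Theorem 3.5 gives small profiles for weak shocks, using a theorem of Majda and Pego [6]. Lemma 4 again gives all amplitudes.

**Proposition 5.** *Any two distinct states with $\rho>0$ that satisfy the Rankine–Hugoniot conditions of this system are joined by a profile, and every profile is compressive. As both states tend to a given state, the profile constructed below tends to that state uniformly.*

*Proof.* Let $c$ be the speed. The quantities $j=\rho(u-c)$ and $k=ru(u-c)+\theta\rho$ agree at the two states. If $j=0$ the states coincide, so by reflection we may assume $j>0$.

Use the coordinates $(u,\mu)\in\mathbb R^2$, where now $\mu=\theta\log\rho-u^2/2$. With $y=(x-ct)/\varepsilon$, the integrated equations are

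$$
\theta\rho\,\dot u=\Psi_u,\qquad \frac{\rho}{r^2}\,\dot\mu=\Psi_\mu,\qquad
\Psi=\theta\rho\,(u-c)+\frac{u^3}{3}-\frac{cu^2}{2}-ku-j\mu .
$$

So $\dot\Psi>0$ away from rest points. Since $\Psi_\mu=\rho(u-c)-j$, the rest points lie on the curve $\Gamma=\{\rho=j/(u-c),\ u>c\}$. On each line $u=\text{const}>c$, the function $\Psi$ has its strict global minimum on $\Gamma$. Along $\Gamma$,

$$
\frac{d\Psi}{du}=g(u):=u(u-c)+ju+\frac{\theta j}{u-c}-k .
$$

The function $g$ is strictly convex. Hence the end states $A,B$, labelled so that $u_B<u_A$, are the only rest points, and $\Psi$ decreases strictly along $\Gamma$ from $B$ to $A$.

The set $C=\{u\ge u_B,\ \Psi\le\Psi(B)\}$ contains this arc and meets the line $u=u_B$ only at $B$. It is therefore backward invariant. It is also compact: $\Psi\to\infty$ along $\Gamma$ as $u\to\infty$, and $\Psi\to\infty$ as $|\mu|\to\infty$, locally uniformly in $u>c$. Lemma 4, applied to the reversed flow, gives a profile from $A$ to the denser state $B$. Monotonicity of $\Psi$ excludes the opposite orientation.

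For the last assertion, the equality $g(u_A)=g(u_B)$ gives

$$
(1+1/\rho_B)\,j^2+u_A\,j=\theta\rho_A\rho_B .
$$

So $j>0$, $c$ and $k$ depend continuously on $A$ and $B$, up to and including $A=B$. When $A=B$, the function $g$ has a double zero. For any $\eta>0$ we then have $\Psi>\Psi(B)$ on the half-circle $\{|z-B|=\eta,\ u\ge u_B\}$. This inequality persists when $A$ and $B$ are close to the given state. The profile lies in $C$ and tends to $B$, so it stays within distance $\eta$ of $B$. ∎
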